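\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bX}{\overline{X}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HReg}{\ensuremath{\mathbf{H}_{\mathbf{Reg}}}}
\newcommand{\HKer}{\ensuremath{\mathbf{H}_{\mathbf{Ker}}}}

\title{Weak kernel comparison for integrated Volterra processes:\\ a short proof via Cameron--Martin shifts}
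\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bossy, Mart\'inez and Maurer proved that replacing the kernel $K$ of an integrated Volterra process by another kernel $\bK$ produces a weak error controlled by the $L^1$ norms of $K-\bK$ and $K^2-\bK^2$. Their proof combines a path-dependent PDE, a functional It\^o formula and Malliavin calculus. We give a short proof that uses none of these tools. Taylor's formula reduces the error to one covariance, which we bound by adding a deterministic drift to the Brownian motion. The full estimate is recovered, including the form of its constant, under weaker assumptions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T>0$, $\rho\in[0,1]$ and $\hat\rho=\sqrt{1-\rho^2}$. Let $\WW=(W,\widehat W)$ be a standard planar Brownian motion with respect to a filtration $(\Ff_t)$, and put $B=\rho W+\hat\rho\,\widehat W$. An $\Ff_0$-measurable initial value $X_0$, Borel coefficients $b,\sigma:[0,T]\times\RR\to\RR$ and a kernel $K\in L^2([0,T])$ define the integrated Volterra process
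\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(s,V_s)\,ds+\int_0^t\sigma(s,V_s)\,dB_s,
\qquad V_t=\int_0^tK(t-u)\,dW_u .
\end{equation}
The main examples have exponential coefficients and $K(t)=t^{H-1/2}$ with $0<H<\frac12$. They include the log-price in the rough Bergomi model \cite{BFG} and, for $\sigma=0$, models of the energy dissipated in a turbulent flow (see \cite{BMM}).

\subsection*{Motivation for the approximation problem}

In these examples $V$ is neither a Markov process nor a semimartingale. For simulation, one often replaces $K$ by a more convenient kernel $\bK$, such as a truncation or a sum of exponentials \cite{CCM}. We write $(\bX,\bV)$ for the process \eqref{eq:model} built from $\bK$, all other data being unchanged. The strong error of such a replacement is governed by $\|K-\bK\|_{L^2([0,T])}$, even for general Volterra equations \cite{AK}. For the weak error, Bossy, Mart\'inez and Maurer \cite[Theorem 3.1]{BMM} obtained
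\begin{equation}\label{eq:BMM}
\big|\EE[\phi(X_T)]-\EE[\phi(\bX_T)]\big|
\le C_K\int_0^T\Big\{\|K-\bK\|_{L^1([0,t])}+\|K^2-\bK^2\|_{L^1([0,t])}\Big\}\,dt
\end{equation}
for smooth test functions $\phi$. For the truncation $\bK(t)=(t\vee\tau)^{H-1/2}$ this bound has order $\tau^{2H}$, while the strong bound has order $\tau^H$.

The proof in \cite{BMM}, the only one we know of, builds on \cite{VZ,BJP}. It establishes the regularity of a value function on path space, extends its derivatives to singular directions, and applies a path-dependent Kolmogorov equation and a functional It\^o formula. This splits the error into ten terms, several of which are then treated by Malliavin calculus.

\subsection*{Main results}

We give an elementary proof of \eqref{eq:BMM}, with
\[
C_K=Ce^{CM^2},\qquad M:=\|K\|_{L^2([0,T])}\vee\|\bK\|_{L^2([0,T])},
\]
and $C$ independent of both kernels (Theorem \ref{thm:main}). Beyond the construction of the It\^o integral, we use three classical results: the Burkholder--Davis--Gundy (BDG) inequality, the stochastic Fubini theorem and the Cameron--Martin formula. Of the assumptions on the kernels made in \cite{BMM}, we keep only square integrability, non-negativity and the monotonicity of $K$. A few more lines remove monotonicity as well (Proposition \ref{prop:general}).

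\subsection*{Method of proof}

\paragraph{Linearisation.} For non-negative kernels, $(\bK-K)^2\le|\bK^2-K^2|$. Every term that is quadratic in $U=\bV-V$ is therefore already of the size allowed by \eqref{eq:BMM}. So we may linearise at $K$, and we need only moment estimates on the approximating process. A duality formula puts the linear term in the form $\int_0^T\EE[G_sU_s]\,ds$, where $G_s$ does not involve $\bK$.

\paragraph{Deterministic shifts.} The variable $U_s$ is a Wiener integral. By the Cameron--Martin formula, $\EE[G_sU_s]$ is the rate at which the mean of $G_s$ changes when $W$ receives a drift proportional to $(\bK-K)(s-\cdot)$ on $[0,s]$. A Lipschitz bound on $G_s$ under this shift is thus enough. The total variation of the shift gives the first norm in \eqref{eq:BMM}, and its effect on $V$ from time $s$ onwards gives the second.

\paragraph{Relation to earlier arguments.} The closest argument is that of Bayer, Fukasawa and Nakahara \cite[Theorem 1.1]{BFN}, who apply the duality approach of \cite{CKL} to the time discretisation of $\int\sigma(V)\,dW$ for the fractional kernel. We owe to them the plan of removing first the outer stochastic integral and then the inner Wiener integral. They interpolate between the exact and the approximate integral and compute the first and second Malliavin derivatives of both. Related integrations by parts, with interpolated kernels, are used for time-stepping schemes in \cite{Gassiat,JD}. Here the linearisation replaces the interpolation and the Lipschitz bound replaces the second derivatives, so that only a first derivative of $X_T$ is computed. Our duality formula (Lemma \ref{lem:duality}) is an instance of Clark's formula, and we prove it by Bismut's method of differentiating a change of measure \cite{Bismut}. The weight in that formula and our use of the monotonicity of $K$ both appear in \cite{BMM}.

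\subsection*{Plan of the paper}

Section \ref{sec:preamble} records an elementary inequality on the kernels and illustrates it on $V_T$. Section \ref{sec:main} states the theorem. Its proof occupies Sections \ref{sec:tools} and \ref{sec:proof}. Appendix \ref{sec:appendix}, which that proof does not need, treats arbitrary square-integrable kernels.

\subsection*{Notations}

\begin{itemize}
\item Kernels are set equal to zero on $(-\infty,0]$. We write $\Delta K=\bK-K$ and
\[
U_s=\bV_s-V_s=\int_0^s\Delta K(s-u)\,dW_u .
\]
The processes $V$ and $\bV$ are adapted and continuous in $L^2(\Omega)$, and we use predictable versions of them.
\item We put $f=(b,\sigma)$. Primes denote derivatives in the space variable, and $f(V)$ is the process $(f(r,V_r))_{r\le T}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $p$ always denotes an arbitrary exponent in $[2,\infty)$.
\item The letter $C$ denotes constants depending only on $T$, $p$, the law of $X_0$ and the constants $A,\kappa,\nu$ of \HReg{} below. We write $x\lesssim y$ for $x\le Ce^{CM^2}y$. Products and fixed positive powers of such factors have the same form, and $M\lesssim1$.
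\end{itemize}

\section{Preamble on Volterra processes}\label{sec:preamble}

For non-negative kernels, the integrand in \eqref{eq:BMM} is
\[
\delta(s):=\|K-\bK\|_{L^1([0,s])}+\|K^2-\bK^2\|_{L^1([0,s])}=\int_0^s|\Delta K|\,(1+K+\bK)\,du .
\]
Each of $1$, $|K|$ and $|\Delta K|$ is at most $1+K+\bK$. Hence
\begin{equation}\label{eq:kernel}
\int_0^s|\Delta K|\,du\le\delta(s),\qquad
\int_0^s|K\Delta K|\,du\le\delta(s),\qquad
\|U_s\|_2^2=\int_0^s|\Delta K|^2\,du\le\delta(s).
\end{equation}

The Gaussian variables $V_T$ and $\bV_T$ show how these integrals arise. If $\phi\in C^2(\RR)$ and $\phi''$ has polynomial growth, Taylor's formula and Gaussian integration by parts give
\[
\EE[\phi(\bV_T)]-\EE[\phi(V_T)]=\EE[\phi'(V_T)U_T]+R=\EE[\phi''(V_T)]\int_0^TK\Delta K\,du+R,
\qquad |R|\lesssim\|U_T\|_2^2 .
\]
Both terms are $\lesssim\|K^2-\bK^2\|_{L^1([0,T])}$, which is \cite[Lemma 2.1]{BMM}. We shall treat $X_T$ in the same way.

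\section{Main results}\label{sec:main}

\begin{hyp}[Test function and coefficients, \HReg]
The function $\phi$ is in $C^3(\RR)$, and $f(t,\cdot)$ is in $C^2(\RR,\RR^2)$ for almost every $t$. There are $A,\kappa,\nu>0$ such that, for these $t$ and all $x\in\RR$,
\[
\sum_{j=0}^3|\phi^{(j)}(x)|\le A(1+|x|^\kappa),\qquad
|f(t,x)|+|f'(t,x)|+|f''(t,x)|\le Ae^{\nu|x|}.
\]
All moments of $X_0$ are finite.
\end{hyp}

Setting $f(t,\cdot)=0$ on a Borel null set of times changes neither $X$ nor $\bX$. We may therefore assume that these conditions hold for every $t$.

\begin{hyp}[Kernels, \HKer]
The kernels $K,\bK\in L^2([0,T])$ are non-negative, and $K$ is non-increasing on $(0,T]$.
\end{hyp}

\begin{theorem}[Weak comparison]\label{thm:main}
Under \HReg{} and \HKer, there is a constant $C$, independent of $K$, $\bK$ and $\rho$, such that
\[
\big|\EE[\phi(X_T)]-\EE[\phi(\bX_T)]\big|
\le Ce^{CM^2}\int_0^T\Big\{\|K-\bK\|_{L^1([0,t])}+\|K^2-\bK^2\|_{L^1([0,t])}\Big\}\,dt ,
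\]
where $M=\|K\|_{L^2([0,T])}\vee\|\bK\|_{L^2([0,T])}$.
\end{theorem}

\begin{remark}
This statement contains \cite[Theorem 3.1]{BMM}.
\begin{itemize}
\item[(i)] \textbf{On the hypotheses.} The growth bounds on the coefficients in \cite{BMM}, by multiples of $1+e^{\nu(x+t)}$, imply those of \HReg. The following further conditions are imposed there and are not needed here: continuity in time and a third space derivative for $f$, continuity of the kernels, power bounds on $K$ and its derivative, and domination of $\bK$ by a multiple of $K$. That theorem also takes $\phi\in C^4$, with a variant for $\phi\in C^3$ in \cite[Remark 3.2]{BMM}.
\item[(ii)] \textbf{On the constant.} The constant in \cite{BMM} is
\[
C\Big(1+\one_{\{\rho>0\}}\big(\|K\|_{L^2([0,T])}+\|K\|_{L^2([0,T])}^2\big)\Big)\big(1+e^{CM^2}\big),
\]
which is at least $Ce^{CM^2}$ for every $\rho$.
\end{itemize}
\end{remark}

\section{Preliminary tools, moment bounds and Cameron--Martin shifts}\label{sec:tools}

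In this section we assume only \HReg{} and $K,\bK\in L^2([0,T])$.

\subsection{Moment bounds}

For a predictable process $a=(a^1,a^2)$ with square-integrable paths, put
\[
I(a)=\int_0^Ta^1_r\,dr+\int_0^Ta^2_r\,dB_r .
\]
Thus $X_T=X_0+I(f(V))$ and $\bX_T=X_0+I(f(\bV))$. The Cauchy--Schwarz and BDG inequalities, followed by Minkowski's inequality, give
\begin{equation}\label{eq:BDG}
\|I(a)\|_p^2\le C\,\Big\|\int_0^T|a_r|^2\,dr\Big\|_{p/2}\le C\int_0^T\|a_r\|_p^2\,dr .
\end{equation}
We need one auxiliary process, which measures the effect on $X_T$, through $V$, of the increment $dW_s$:
\[
Z_s=I\big(K(\cdot-s)f'(V)\big),\qquad s\in[0,T].
\]
We fix a version of $Z$ that is jointly measurable in $(s,\omega)$.

\begin{lemma}\label{lem:moments}
Let $r\in[0,T]$ and $g\in\{f,f'\}$, and let $N$ be either $U_r$ or a constant in $[-1,1]$. Then
\begin{gather*}
\|g(r,V_r+N)\|_p\lesssim1,\qquad \|g(r,V_r+N)-g(r,V_r)\|_p\lesssim\|N\|_2,\\
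\|f(r,V_r+N)-f(r,V_r)-f'(r,V_r)N\|_p\lesssim\|N\|_2^2 .
\end{gather*}
Moreover, $\|X_T\|_p+\|\bX_T\|_p+\sup_s\|Z_s\|_p\lesssim1$.
\end{lemma}

\begin{proof}
By Taylor's formula, the three random variables are bounded by $C|N|^je^{\nu(|V_r|+|N|)}$ with $j=0,1,2$ respectively. A centred Gaussian variable $\xi$ of variance $v$ satisfies $\EE[e^{q|\xi|}]\le2e^{q^2v/2}$ and $\|\xi\|_q=C_q\|\xi\|_2$ for $q\ge1$. This applies to $V_r$ and $U_r$ with $v\le4M^2$, so H\"older's inequality gives the three bounds. The last assertion follows from the first bound and \eqref{eq:BDG}.
\end{proof}

\subsection{Shifts of the Brownian motion}

The laws of $X_T$ and $\bX_T$ are determined by that of the independent pair $(X_0,\WW)$. We may therefore work on the canonical space of this pair, with its completed natural filtration.

Fix a deterministic $h=(h^1,h^2)\in L^2([0,T],\RR^2)$ and put $\WW(h)=\int_0^Th_u\cdot d\WW_u$. For a random variable $F$ and $\lambda>0$, define
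\[
F^\lambda=F\Big(X_0,\ \WW+\lambda\int_0^\cdot h_u\,du\Big).
\]
The Cameron--Martin theorem \cite[Chapter VIII, \S2]{RY} states that this shift preserves null sets and that, for $F\in L^2(\Omega)$,
\[
\EE[F^\lambda]=\EE[FL_\lambda],\qquad L_\lambda=\exp\Big(\lambda\WW(h)-\tfrac12\lambda^2\|h\|_{L^2}^2\Big).
\]
By dominated convergence, $(L_\lambda-1)/\lambda\to\WW(h)$ in $L^2(\Omega)$. Hence
\begin{equation}\label{eq:CM}
\EE[F\,\WW(h)]=\lim_{\lambda\downarrow0}\frac1\lambda\,\EE[F^\lambda-F]\qquad\text{for every }F\in L^2(\Omega).
\end{equation}
Only this limit matters. So when we say ``for small $\lambda$'', the threshold may depend on $h$, $p$ and the kernels, although the constant $C$ in $\lesssim$ does not.

The shift gives $W$ the drift $\lambda h^1$, and gives $B$ the drift $\lambda h^B$, where $h^B=\rho h^1+\hat\rho h^2$. Consequently
\begin{gather}
V_r^\lambda=V_r+\lambda c_r,\qquad\text{where}\quad c_r:=\int_0^rK(r-u)h^1_u\,du,\label{eq:shiftV}\\
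I(a)^\lambda=I(a^\lambda)+\lambda\int_0^T(a^2_r)^\lambda\,h^B_r\,dr .\label{eq:shiftI}
\end{gather}
Indeed, these identities are clear for step integrands, and they pass to the limit because the shift preserves convergence in probability. Since $|c_r|\le M\|h\|_{L^2}$, Lemma \ref{lem:moments} applies with $N=\lambda c_r$ for small $\lambda$ and all $r$.

\begin{lemma}\label{lem:shift}
In every $L^p(\Omega)$,
\[
\lim_{\lambda\downarrow0}\frac{X_T^\lambda-X_T}{\lambda}=\int_0^T\big(Z_u\,h^1_u+\sigma(u,V_u)\,h^B_u\big)\,du .
\]
In particular, $\|X_T^\lambda-X_T\|_p\lesssim\lambda\|h\|_{L^1}$ for small $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:shiftV} and \eqref{eq:shiftI},
\[
\frac{X_T^\lambda-X_T}{\lambda}=I\Big(\frac{f(V+\lambda c)-f(V)}{\lambda}\Big)+\int_0^T\sigma(u,V_u+\lambda c_u)\,h^B_u\,du .
\]
By Lemma \ref{lem:moments} and \eqref{eq:BDG}, the right-hand side differs from $I(cf'(V))+\int_0^T\sigma(u,V_u)h^B_u\,du$ by $O(\lambda)$ in $L^p(\Omega)$. The stochastic Fubini theorem \cite[Chapter IV, Theorem 65]{Protter} allows one to exchange $I$ with $\int_0^Tdu$ for a measurable family of predictable integrands lying in $L^2(du\otimes dr\otimes\PP)$. Applied to $h^1_uK(r-u)f'(r,V_r)$, it gives $I(cf'(V))=\int_0^TZ_uh^1_u\,du$, which identifies the limit. By Lemma \ref{lem:moments}, the $L^p$ norm of the limit is $\lesssim\|h\|_{L^1}$. This gives the last assertion, the case $h=0$ being trivial.
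\end{proof}

\begin{lemma}[Duality]\label{lem:duality}
Let $\psi\in\{\phi',\phi''\}$ and
\[
P^\psi_u=\Big(\psi(X_T),\ \psi'(X_T)\big(\sigma(u,V_u)+\rho Z_u\big)\Big).
\]
Then $\|P^\psi_u\|_2\lesssim1$ and, for every predictable $a\in L^2(du\otimes\PP;\RR^2)$,
\[
\EE[\psi(X_T)\,I(a)]=\int_0^T\EE[P^\psi_u\cdot a_u]\,du .
\]
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{lem:moments}. Both sides of the identity are thus linear and continuous in $a\in L^2(du\otimes\PP)$, and they agree when $a^2=0$. It remains to treat $a=(0,\xi\one_{(s,t]})$ with $\xi$ bounded and $\Ff_s$-measurable.

Take $h=(\rho,\hat\rho)\one_{(s,t]}$. Then $h^B=\one_{(s,t]}$, $I(a)=\xi\,\WW(h)$ and $\xi^\lambda=\xi$. By \eqref{eq:CM},
\[
\EE[\psi(X_T)I(a)]=\lim_{\lambda\downarrow0}\EE\Big[\xi\,\frac{X_T^\lambda-X_T}{\lambda}\int_0^1\psi'\big(X_T+\theta(X_T^\lambda-X_T)\big)\,d\theta\Big].
\]
The integral in $\theta$ tends to $\psi'(X_T)$ in probability and is bounded in $L^4(\Omega)$, so it converges in $L^2(\Omega)$. By Lemma \ref{lem:shift}, the limit is $\EE\big[\xi\,\psi'(X_T)\int_s^t(\rho Z_u+\sigma(u,V_u))\,du\big]$, as required.
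\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $a_s=f(s,\bV_s)-f(s,V_s)$, so that $\bX_T-X_T=I(a)$. Lemma \ref{lem:duality} with $\psi=\phi'$ gives
\begin{equation}\label{eq:decomposition}
\EE[\phi(\bX_T)]-\EE[\phi(X_T)]=R_1+R_2+\int_0^T\EE[G_sU_s]\,ds,
\end{equation}
where
\begin{align*}
R_1&=\EE\big[\phi(\bX_T)-\phi(X_T)-\phi'(X_T)I(a)\big],\\
R_2&=\int_0^T\EE\big[P^{\phi'}_s\cdot\big(a_s-f'(s,V_s)U_s\big)\big]\,ds,\\
G_s&=P_s^{\phi'}\cdot f'(s,V_s)=\phi'(X_T)\,b'(s,V_s)+\phi''(X_T)\big(\sigma(s,V_s)+\rho Z_s\big)\sigma'(s,V_s).
\end{align*}

\subsection{Contributions of second order}\label{sec:second}

Taylor's formula gives $|R_1|\le C\,\EE[(1+|X_T|^\kappa+|\bX_T|^\kappa)I(a)^2]$. By the Cauchy--Schwarz inequality, \eqref{eq:BDG}, Lemma \ref{lem:moments} and \eqref{eq:kernel},
\begin{equation}\label{eq:remainders}
|R_1|+|R_2|\lesssim\|I(a)\|_4^2+\int_0^T\|a_s-f'(s,V_s)U_s\|_2\,ds
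\lesssim\int_0^T\|U_s\|_2^2\,ds\le\int_0^T\delta(s)\,ds .
\end{equation}

\subsection{Contribution of first order}\label{sec:first}

Fix $s\in[0,T]$ and shift in the direction $h_u=(\Delta K(s-u),0)$, which vanishes for $u\ge s$. Then $\WW(h)=U_s$, and $\|h\|_{L^1}\le\delta(s)$ by \eqref{eq:kernel}. Since $K$ is non-negative and non-increasing, the function $c$ in \eqref{eq:shiftV} satisfies
\begin{equation}\label{eq:c}
|c_r|\le\int_0^sK(s-u)\,|\Delta K(s-u)|\,du\le\delta(s)\qquad\text{for all }r\in[s,T].
\end{equation}

Call a random variable $F$ \emph{stable} if, for every $p$ and for small $\lambda$,
\[
\|F\|_p\lesssim1\qquad\text{and}\qquad\|F^\lambda-F\|_p\lesssim\lambda\,\delta(s).
\]
Then also $\|F^\lambda\|_p\lesssim1$ for small $\lambda$. By H\"older's inequality, the sum and the product of two stable variables are stable. We check that each factor appearing in $G_s$ is stable.

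\begin{itemize}
\item $X_T$ is stable by Lemmas \ref{lem:moments} and \ref{lem:shift}. So are $\phi'(X_T)$ and $\phi''(X_T)$, by H\"older's inequality and the bound $|\phi^{(j)}(y)-\phi^{(j)}(x)|\le C(1+|x|^\kappa+|y|^\kappa)|y-x|$ for $j=1,2$.
\item $b'(s,V_s)$, $\sigma(s,V_s)$ and $\sigma'(s,V_s)$ are stable by \eqref{eq:c} and Lemma \ref{lem:moments} with $N=\lambda c_s$.
\item For $Z_s$, the last term of \eqref{eq:shiftI} is zero, because $K(r-s)h_r=0$ for all $r$. Thus
\begin{equation}\label{eq:shiftZ}
Z_s^\lambda-Z_s=I\Big(K(\cdot-s)\big(f'(V+\lambda c)-f'(V)\big)\Big).
\end{equation}
By \eqref{eq:BDG}, Lemma \ref{lem:moments} and \eqref{eq:c},
\[
\|Z_s^\lambda-Z_s\|_p^2\lesssim\lambda^2\int_s^TK(r-s)^2c_r^2\,dr\le\lambda^2M^2\delta(s)^2,
\]
so $Z_s$ is stable.
\end{itemize}
Hence $G_s$ is stable, with constants independent of $s$. Applying \eqref{eq:CM} to $F=G_s$, we obtain
\begin{equation}\label{eq:covariance}
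|\EE[G_sU_s]|\le\limsup_{\lambda\downarrow0}\frac1\lambda\|G_s^\lambda-G_s\|_2\lesssim\delta(s).
\end{equation}

\subsubsection*{Final bound}

Inserting \eqref{eq:remainders} and \eqref{eq:covariance} in \eqref{eq:decomposition} gives
\[
\big|\EE[\phi(\bX_T)]-\EE[\phi(X_T)]\big|\le Ce^{CM^2}\int_0^T\delta(s)\,ds,
\]
which is Theorem \ref{thm:main}.\qed

\appendix
\section{Appendix: arbitrary square-integrable kernels}\label{sec:appendix}

Monotonicity served only to estimate \eqref{eq:shiftZ}. A second use of the duality formula can take its place.

\begin{proposition}\label{prop:general}
Under \HReg, any real-valued $K,\bK\in L^2([0,T])$ satisfy
\[
\big|\EE[\phi(X_T)]-\EE[\phi(\bX_T)]\big|\le Ce^{CM^2}\int_0^T\int_0^s|\Delta K|\,(1+|K|+|\bK|)\,du\,ds .
\]
In particular, Theorem \ref{thm:main} holds for all non-negative square-integrable kernels.
\end{proposition}

\begin{proof}
Let $\delta(s)$ now denote the inner integral. Then \eqref{eq:kernel}, \eqref{eq:decomposition} and \eqref{eq:remainders} remain true, so it suffices to prove $|\EE[G_sU_s]|\lesssim\delta(s)$. Use the shift of Section \ref{sec:first}, and write $G_s=Q_1+\rho\,Q_2Z_s$ with
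\[
Q_2=\phi''(X_T)\sigma'(s,V_s),\qquad Q_1=\phi'(X_T)b'(s,V_s)+Q_2\,\sigma(s,V_s).
\]
By \eqref{eq:kernel} we still have $\|h\|_{L^1}\le\delta(s)$ and $|c_s|\le\delta(s)$, so $Q_1$ and $Q_2$ are stable. Also $\|Z_s^\lambda\|_2\lesssim1$ for small $\lambda$, by \eqref{eq:shiftZ}, \eqref{eq:BDG} and Lemma \ref{lem:moments}. In the identity
\[
G_s^\lambda-G_s=(Q_1^\lambda-Q_1)+\rho\,(Q_2^\lambda-Q_2)Z_s^\lambda+\rho\,Q_2(Z_s^\lambda-Z_s),
\]
the first two terms therefore have $L^1(\Omega)$ norm $\lesssim\lambda\delta(s)$.

For the third term, note that $\sigma'(s,V_s)$ is $\Ff_s$-measurable and that the integrand in \eqref{eq:shiftZ} vanishes on $[0,s]$. Hence $Q_2(Z_s^\lambda-Z_s)=\phi''(X_T)I(\tilde a)$, where
\[
\tilde a_r=\sigma'(s,V_s)K(r-s)\big(f'(r,V_r+\lambda c_r)-f'(r,V_r)\big),\qquad
\|\tilde a_r\|_2\lesssim\lambda|K(r-s)c_r| .
\]
Since $c$ is bounded, Lemma \ref{lem:duality} applies to $\tilde a$ with $\psi=\phi''$. Together with the Cauchy--Schwarz inequality and Young's inequality for the convolution $c=K*h^1$, it gives
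\[
\big|\EE[Q_2(Z_s^\lambda-Z_s)]\big|\lesssim\lambda\int_s^T|K(r-s)c_r|\,dr
\le\lambda M\|c\|_{L^2}\le\lambda M^2\|h\|_{L^1}\lesssim\lambda\,\delta(s).
\]
Thus $|\EE[G_s^\lambda-G_s]|\lesssim\lambda\delta(s)$ for small $\lambda$, and \eqref{eq:CM} concludes the proof.
\end{proof}

\end{document}
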